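\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Can a force act on flybys and spare the satellites?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velocity--dependent forces have been proposed as a description of the flyby anomaly. We study, to first order in the force, all stationary forces which are polynomial in the velocity, of any degree $n$, with arbitrary smooth coefficients falling off like $r^{-1-\alpha}$, $\alpha>0$. (i) We determine all such forces which cause no drift of the semi--major axes of bound orbits. Their power is a total time derivative plus an explicit inverse--square term. (ii) It follows that a force falling off faster than $r^{-2}$ changes the energy in no flyby at all if its drift vanishes through order $e^{n+2}$ in the eccentricity. Both exponents are optimal. (iii) For forces of bounded range, the flyby effect is bounded in terms of the drifts of nearly circular orbits. (iv) No force of the class reproduces the empirical formula of Anderson et al., and the laws of that type which can be reproduced are exactly the quadratic ones.
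\end{abstract}

\section{Introduction}

A force invented for one orbit has to be tested on all the others. Hall's change of the exponent in Newton's law accounted for the perihelion of Mercury, and it was given up because of the Moon. Other anomalies disappear on closer inspection. Of those collected by L\"ammerzahl, Preuss and Dittus \cite{LPD}, the Pioneer anomaly has since been traced to thermal recoil \cite{Rievers,Turyshev}. The velocity changes reported for some Earth flybys still have no accepted explanation.

For these, an expansion of the anomalous acceleration in powers of the velocity was proposed in \cite{LPD}. Two terms of it were found to have the right order of magnitude, and their influence on bound orbits was left open. Individual models can be compared with satellite data one at a time. However, this leaves the possibility that in some other model gains and losses cancel around every closed orbit, but not along a hyperbola.

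In this paper we decide this question for every finite order of the expansion, with free functions of position as coefficients. We list all possible cancellations and compute what each of them does to a flyby.

\section{The flyby anomaly}

\subsection{The observations}

The largest reported change of the asymptotic speed $v_\infty$ is $13.46$ mm/s, for NEAR. Anderson et al.\ \cite{Anderson} summarized six flybys by
\begin{equation}
\frac{\Delta v_\infty}{v_\infty}=K(\cos\delta_{\rm in}-\cos\delta_{\rm out})\,,\qquad K\approx3.1\cdot10^{-6}\,, \label{Anderson}
\end{equation}
where $\delta_{\rm in}$ and $\delta_{\rm out}$ are the declinations of the asymptotic velocities. The later flybys of Rosetta and Juno showed no anomaly \cite{Adler2,Thompson}. Our results do not depend on whether the effect is real.

\subsection{Earlier approaches}

\begin{description}
\item[Closed orbits] Adler \cite{Adler1} asked for the most general force doing no net work on closed orbits. With unrestricted velocity dependence this condition removes one Fourier coefficient per orbit and leaves the flyby effect free. His numerical bounds therefore assume that no fine--tuned cancellation occurs. A specific dark matter model was later excluded by satellite data \cite{Adler2}.
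\item[Force fields] Hasse, Birsin and H\"ahnel \cite{Hasse} showed that no velocity--independent force reproduces (\ref{Anderson}). They remarked that time reversal and scaling leave only the powers 0 and 2 of the velocity as candidates. They also found a quadratic force, falling off like $1/r$, which gives (\ref{Anderson}) and does no net work on closed orbits.
\item[Fits] A force of medium range proportional to $\dot r/c$ has been fitted to the flybys by Acedo \cite{Acedo}.
\end{description}

Mathematically, the question is one of tensor tomography \cite{Sharafutdinov}, with Kepler ellipses in place of geodesics. We are not aware of an earlier classification for this case.

\section{Forces without secular drift}

\subsection{General form of the force}

We put $GM=1$ and consider, as in \cite{LPD},
\begin{equation}
\ddot x=-\frac{x}{r^3}+F(x,v)\,,\qquad
F^i=\Upsilon^i+\Upsilon^i_jv^j+\ldots+\Upsilon^i_{j_1\ldots j_n}v^{j_1}\cdots v^{j_n}\,. \label{Force}
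\end{equation}
Let $\xi=x/r$, and let $R$ be the radius of the Earth. Only orbits in $r>R$ are considered. A polynomial in $v$ is called {\it admissible} if its coefficients are smooth functions of $x$ for $r>R$ which, together with all their derivatives with respect to $\xi$, are $O(r^{-1-\alpha})$ for some $0<\alpha<1$. No symmetry is assumed.

The energy $E=\frac12v^2-1/r$ changes at the rate $P=v\cdot F$, a polynomial of degree $m=n+1$. To first order in $F$, the changes per revolution and per flyby are
\begin{equation}
W=\oint_{\rm ellipse}P\,dt\,,\qquad \Delta E=v_\infty\Delta v_\infty=\int_{\rm hyperbola}P\,dt\,,
\end{equation}
taken along Kepler orbits. The semi--major axis $a$ drifts by $2a^2W$ per revolution.

An orbit is given by its angular momentum $L$, eccentricity $e$ and orientation $g\in SO(3)$. With $u=1/r$, $u_0=L^{-2}$ and the true anomaly $\theta$,
\begin{equation}
u=u_0(1+e\cos\theta)\,,\qquad v_r=\frac eL\sin\theta\,,\qquad dt=\frac{d\theta}{Lu^2}\,. \label{Kepler}
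\end{equation}
On a hyperbola $|\theta|<\theta_\infty$, where $\cos\theta_\infty=-1/e$. We write $w_d(u_0,g)$ for the coefficient of $e^d$ in the Taylor expansion of $W$, and $X$ for the time derivative along Kepler orbits.

\subsection{The result}

\begin{theorem}\label{Main}
For an admissible polynomial $P$ of degree at most $m$, the following are equivalent.
\begin{itemize}
\item[(a)] $w_0=\ldots=w_{m+1}=0$ for all $0<u_0<1/R$ and all $g$.
\item[(b)] $W=0$ for every ellipse.
\item[(c)] $P=X\Psi+Z/r^2$. Here $\Psi$ is a polynomial in $v$ of degree at most $m-1$ whose coefficients are smooth and vanish at infinity, and
\begin{equation}
Z=\sum_{p+2b\le m}Y_{pb}(\xi)\,v_r^p\,E^b\,,\qquad Y_{pb}(-\xi)=(-1)^{p+1}Y_{pb}(\xi)\,, \label{Z}
\end{equation}
with smooth functions $Y_{pb}$ on the sphere.
\end{itemize}
In this case, for every flyby,
\begin{equation}
\Delta E=\frac1L\int_{-\theta_\infty}^{\theta_\infty}Z\,d\theta\,. \label{Gain}
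\end{equation}
If the coefficients of $P$ and their angular derivatives are $o(r^{-2})$, one can take $Z=0$.
\end{theorem}

The simplest case of (\ref{Z}) which comes from a force is a central inverse--square force whose strength is an even function of direction. This is a classical integrable problem going back to Jacobi.

\begin{corollary}\label{NoGo}
Let $F$ be admissible of degree $n$, with $W=O(e^{n+3})$ for all $u_0$ and $g$. Then $\Delta v_\infty=0$ for every flyby in each of the following cases:
\begin{itemize}
\item[(i)] the coefficients of $F$ and their angular derivatives are $o(r^{-2})$;
\item[(ii)] $F(-x,v)=F(x,v)$;
\item[(iii)] $F$ is spherically symmetric.
\end{itemize}
\end{corollary}

\begin{proof}
Case (i) is contained in the theorem. At fixed $v$, the function $Z$ is odd in $x$, and $X$ reverses parity in $x$. In case (ii) the even part of (c) therefore shows that $P$ is a total derivative. In case (iii) we average (c) over rotations. The $Y_{pb}$ become constants, which vanish for even $p$, so the integrand of (\ref{Gain}) is odd in $\theta$.
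\end{proof}

By linearity, within each of these three classes {\it the drift coefficients $w_0,\ldots,w_{n+2}$ determine the energy change in every flyby}.

The direction of motion can be treated in the same way. The rates of change of the angular momentum and Runge--Lenz vectors are $x\times F$ and $F\times(x\times v)+v\times(x\times F)$. If the coefficients of $F$ and their angular derivatives are $o(r^{-3})$, the last statement of Theorem~\ref{Main} applies to all their components. If the drifts of both vectors vanish through order $e^{n+2}$, the outgoing velocity is thus unchanged as a vector.

\section{Derivation}

The shift $\theta\to\theta+\pi$ on an ellipse reverses $\xi$ and $v_r$, and hence $Z$. So (c) implies (b), and (b) implies (a). Equation (\ref{Gain}) follows from (c) and (\ref{Kepler}), because $v$ is bounded and $\Psi\to0$ along a hyperbola. It remains to show that (a) implies (c), with $Z=0$ for fast fall--off.

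\subsection{Functions of the orbital frame}

We write $v=v_r\xi+Lu\tau$ with a unit vector $\tau\perp\xi$. The pairs $(\xi,\tau)$ form the group $SO(3)$. The orientation $g$ of an orbit is this pair at perigee, and $g_\theta$ is the pair at anomaly $\theta$. Let $D=\partial_\theta$, so that $D\xi=\tau$ and $D\tau=-\xi$. Then
\begin{equation}
X=u^2\bigl[-v_r\partial_u+(L^2u-1)\partial_{v_r}+LD\bigr]\,. \label{X}
\end{equation}

Let $J_3=-iD$, let $J_1$ generate the rotations of $\tau$ about $\xi$, and let $iJ_2=[J_3,J_1]$. These are the angular momentum operators of a rigid top. We use the following standard facts; all norms without index are those of $L^2(SO(3))$.
\begin{itemize}
\item $L^2(SO(3))$ is the sum of the spaces ${\cal H}_\ell$ on which $J^2=\ell(\ell+1)$. Functions of $\xi$ alone are those with $J_1=0$.
\item Let $\Pi_k$ project onto $J_3=k$. The operators $J_\pm=J_1\pm iJ_2$ shift $k$ by $\pm1$, and $\|J_-\psi\|\ge\|\psi\|$ if $\psi=\Pi_k\psi$ with $k\ge1$.
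\item Likewise $D=D_++D_-$, where $D_\pm=\pm\frac12(J_2\pm iJ_3)$ shift the eigenvalue of $J_1$ by $\pm1$.
\item The half turns ${\sf R}_1=\exp(i\pi J_1)$ and ${\sf R}_3=\exp(i\pi J_3)$ send $(\xi,\tau)$ to $(\xi,-\tau)$ and to $(-\xi,-\tau)$. Conjugation by ${\sf R}_1$ exchanges $J_\pm$ as well as $\Pi_{\pm k}$. Conjugation by ${\sf R}_3$ exchanges $D_\pm$ and reverses $J_1$.
\item On ${\cal H}_\ell$ we have ${\sf R}_1=(-1)^\ell$ where $J_3=0$, and ${\sf R}_3=(-1)^\ell$ where $J_1=0$.
\end{itemize}
Put $K_l=\{-l,-l+2,\ldots,l\}$. Let ${\cal T}_l$ be the space of smooth functions whose $J_1$--eigenvalues lie in $K_l$. These are exactly the homogeneous polynomials of degree $l$ in $\tau$ with smooth coefficients in $\xi$. Note that ${\cal T}_l\subset{\cal T}_{l+2}$ and $D{\cal T}_l\subset{\cal T}_{l+1}$. By $f^{[s]}$ we denote the part of $f$ with $J_1=\pm s$.

\subsection{Elimination of the radial velocity}

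An admissible $P$ is a sum of terms
\begin{equation}
u^2v_r^pL^lf(u)\,,\qquad p+l\le m\,,\quad f(u)\in{\cal T}_l\,,\quad f=O(u^{l-1+\alpha})\,. \label{Terms}
\end{equation}
The bound holds as $u\to0$ and includes all derivatives on $SO(3)$. For $p\ge1$ put $\tilde f=\int_0^uf\,du'$ and $\Psi=-v_r^{p-1}L^l\tilde f$. From (\ref{X}),
\begin{equation}
u^2v_r^pL^lf=X\Psi+u^2\Bigl[v_r^{p-1}L^{l+1}D\tilde f+(p-1)v_r^{p-2}(L^2u-1)L^l\tilde f\Bigr]\,. \label{Gauge}
\end{equation}
Since $\tilde f=O(u^{l+\alpha})$, the new terms are again of the form (\ref{Terms}), with smaller $p$. As a polynomial in $v$, the function $\Psi$ has degree at most $m-1$ and coefficients $O(r^{-\alpha})$. After finitely many steps
\begin{equation}
P=X\Psi+u^2\sum_{l=0}^mL^lf_l(u)\,,\qquad f_l(u)\in{\cal T}_l\,,\quad f_l=O(u^{l-1+\alpha})\,. \label{Normal}
\end{equation}
If the coefficients of $P$ are $o(r^{-2})$, the same steps give $f_l=o(u^l)$. For velocity--independent forces this is the transformation used in \cite{Hasse}.

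\subsection{Nearly circular orbits}

We insert (\ref{Kepler}) into (\ref{Normal}) and expand in $e$. With
\begin{equation}
S_d(u)=\sum_lu^{-l/2}\,\partial_u^df_l(u)
\end{equation}
the result is
\begin{equation}
w_d=\frac{u_0^{d+1/2}}{d!}\int_0^{2\pi}\!\cos^d\theta\;S_d(u_0;g_\theta)\,d\theta
=\frac{2\pi u_0^{d+1/2}}{2^d\,d!}\sum_{k\in K_d}\binom{d}{\frac{d+k}2}\Pi_kS_d(u_0)\,. \label{wd}
\end{equation}
The $\Pi_k$ are mutually orthogonal. Hence (a) is equivalent to
\begin{equation}
\Pi_kS_d(u)=0\qquad\hbox{for }k\in K_d\,,\quad d\le m+1\,,\quad 0<u<1/R\,. \label{Cond}
\end{equation}

\subsection{The angular problem}

The first lemma extends Funk's theorem on great circle integrals. Recursions with ladder operators of this kind go back to Guillemin and Kazhdan \cite{GK}.

\begin{lemma}\label{Angular}
Let $S\in{\cal T}_s$ satisfy ${\sf R}_3S=(-1)^dS$ and $\Pi_kS=0$ for $k\in K_d$. Then $S=0$ if either (a) $d\ge s$, or (b) $d=s-1$ and $S\in{\cal H}_\ell$ with $\ell-s$ even.
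\end{lemma}

\begin{proof}
Only components $\Pi_kS$ with $k\equiv d$ (mod 2) occur. Also $\Pi_{-k}S=(-1)^s{\sf R}_1\Pi_kS$. We have $\prod_{\sigma\in K_s}(J_1-\sigma)S=0$, a product of $s+1$ factors, and $J_1=\frac12(J_++J_-)$. Applying $\Pi_{k-s-1}$ gives
\begin{equation}
J_-^{s+1}\Pi_kS+J_+^{s+1}\Pi_{k-2s-2}S+\sum_{k-2s-2<j<k}B_{kj}\Pi_jS=0\,, \label{Rec}
\end{equation}
where the $B_{kj}$ are polynomials in $J_\pm$. For $k\ge s+1$ we have $\|J_-^{s+1}\Pi_kS\|\ge\|\Pi_kS\|$.

(a) For $k\ge d+2$ we have $k-2s-2\ge-d$. Induction on $k$ in (\ref{Rec}) gives $\Pi_kS=0$ for all $k>d$. The components with $k<-d$ vanish by symmetry.

(b) For $k=s+1$ the sum in (\ref{Rec}) vanishes. The second term is
\[
(-1)^s\,{\sf R}_1J_-^{s+1}\Pi_{s+1}S=(-1)^{s+\ell}J_-^{s+1}\Pi_{s+1}S\,,
\]
which equals the first term. So $\Pi_{\pm(s+1)}S=0$, and (a) applies with $d=s+1$.
\end{proof}

\subsection{The radial problem}

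\begin{lemma}\label{Radial}
Let $N,d_0\ge0$ be integers and $\kappa=d_0+2N-1$. Suppose that smooth functions $\phi_0,\ldots,\phi_N$ on $(0,1/R)$ satisfy
\begin{equation}
\sum_{i=0}^Nu^{-i}\,\partial_u^{\,d_0+2t}\phi_i=0\,,\qquad t=0,\ldots,N\,. \label{Euler}
\end{equation}
If $\phi_N=O(u^{\kappa-1+\alpha})$ as $u\to0$, then $\phi_N={\rm const}\cdot u^\kappa$. In particular, if $\phi_N=o(u^\kappa)$, then $\phi_N=0$.
\end{lemma}

\begin{proof}
For $N=0$, the function $\phi_0$ is a polynomial of degree at most $\kappa$, and the claim follows. Let $N\ge1$, and put $h_i=u^{-i}\partial_u^{d_0}\phi_i$ and $\vartheta=u\partial_u$. Multiplied by $u^{2t}/(2t)!$, the system reads $\sum_i\binom{\vartheta+i}{2t}h_i=0$. The operators commute, so Cramer's rule gives $Q_N(\vartheta)h_i=0$ with
\[
Q_N(z)=\det\left[\binom{z+i}{2t}\right]_{t,i=0}^N=\det\left[\binom{z}{2t-i}\right]_{t,i=0}^N\,.
\]
The second form follows by column operations from $\binom{z+i}{2t}=\sum_j\binom ij\binom z{2t-j}$.

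For a partition $\lambda$ with conjugate $\lambda'$, the dual Jacobi--Trudi identity and the hook--content formula \cite[Cor.~7.16.2 and 7.21.4]{Stanley} give the polynomial identity
\[
\det\left[\binom z{\lambda'_i-i+j}\right]_{i,j}=\prod_{(i,j)\in\lambda}\frac{z+j-i}{{\rm hook}(i,j)}\,.
\]
After reversing the order of rows and columns, $Q_N$ is this determinant for $\lambda=\lambda'=(N,N-1,\ldots,1,0)$. For example, $Q_1=z$ and $Q_2=z(z^2-1)/3$. The zeros of $Q_N$ are thus integers. The largest is $N-1$, and it is simple, since it comes only from the cell $(N,1)$.

Therefore $\partial_u^{d_0}\phi_N=u^Nh_N$ is a multiple of $u^{2N-1}$ plus finitely many terms $u^\nu\log^ju$ with integers $\nu\le2N-2$. After $d_0$ integrations, $\phi_N$ is a multiple of $u^\kappa$ plus finitely many such terms with $\nu\le\kappa-1$. The bound on $\phi_N$ forces these to vanish.
\end{proof}

\subsection{Completion of the proof}

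The conditions (\ref{Cond}) are preserved by ${\sf R}_1$, by ${\sf R}_3$, and by projection onto ${\cal H}_\ell$. We may therefore split the family $(f_l)$ into four parts and treat them separately. In each part all $l$ have the same parity, and ${\sf R}_3f_l=\rho f_l$ with a fixed sign $\rho$.

Suppose that such a family is not zero. Let $s$ be the largest value of $|J_1|$ which occurs, so that $S_d\in{\cal T}_s$. Put $\phi_i=f_{s+2i}^{[s]}$. Let $N$ be the largest index with $\phi_N\ne0$, and put $l=s+2N\le m$. Whenever $S_d=0$ for $d=d_0,d_0+2,\ldots,d_0+2N$, the $\phi_i$ satisfy (\ref{Euler}) at each point of $SO(3)$. All values of $d$ used below are at most $m+1$.

\paragraph{The case $\rho=(-1)^s$}
By Lemma~\ref{Angular}(a), the system (\ref{Euler}) holds with $d_0=s$. Here $\kappa=l-1$ and $\phi_N=o(u^\kappa)$. Lemma~\ref{Radial} gives $\phi_N=0$, a contradiction.

\paragraph{The case $\rho=(-1)^{s+1}$}
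Now (\ref{Euler}) holds with $d_0=s+1$, so that $\kappa=l$. Lemma~\ref{Radial} gives
\[
\phi_N=u^l\,T
\]
with a smooth function $T=T^{[s]}$ on $SO(3)$. If $f_l=o(u^l)$, then $T=0$, again a contradiction. This proves $P=X\Psi$ for fast fall--off.

In general, we claim that $T=(D^sY)^{[s]}$ for a smooth function $Y(\xi)$ with $Y(-\xi)=(-1)^{s+1}Y(\xi)$. For $s=0$ take $Y=T$. For $s\ge1$, project the family onto an ${\cal H}_\ell$ with $\ell-s$ even. By both parts of Lemma~\ref{Angular}, the projection satisfies (\ref{Euler}) with $d_0=s-1$. Then $\kappa=l-2$, and the projection of $\phi_N$ vanishes. So $T$ contains only degrees $\ell\ge s$ with $\ell-s$ odd.

On these ${\cal H}_\ell$, the operator $D_+^s$ maps the subspace $J_1=0$ bijectively onto the subspace $J_1=s$, with an inverse bounded uniformly in $\ell$. Hence the part of $T$ with $J_1=s$ equals $D_+^sY$, where $Y$ is smooth and has the stated parity. Applying ${\sf R}_3$ shows that the part with $J_1=-s$ equals $D_-^sY$. This proves the claim. Since $T$ is real, $Y$ may be taken real.

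\paragraph{Induction}
Consider
\[
P_0=u^2v_r^s(2E-v_r^2)^N\,Y=u^2v_r^s(L^2u^2-2u)^N\,Y\,.
\]
It is admissible, has degree $l\le m$, and is of the form $Z/r^2$. In particular its drift vanishes. We bring it into the form (\ref{Normal}) by means of (\ref{Gauge}). The resulting family has the same two parities as ours and contains no power of $L$ above $l$. It lies in ${\cal T}_s$, because $D$ is applied at most $s$ times. The values $J_1=\pm s$ are reached only if the first term in the bracket of (\ref{Gauge}) is taken at every step. The $[s]$--part of the coefficient of $L^l$ is therefore
\[
\frac{(2N)!}{l!}\,u^l\,(D^sY)^{[s]}=\frac{(2N)!}{l!}\,\phi_N\,.
\]
Subtracting a multiple of $P_0$ thus removes $\phi_N$ and preserves (\ref{Normal}) and (\ref{Cond}). It lowers the pair $(s,N)$ in lexicographic order. After finitely many subtractions the family is zero, which proves Theorem~\ref{Main}. \hfill$\square$

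\section{Discussion of the assumptions}\label{Sharp}

\paragraph{The fall--off}
For a constant symmetric matrix $C$, the force
\begin{equation}
F=2Cx/r^3 \label{Quad}
\end{equation}
has $P=-X(v\cdot Cv)$. Hence $W=0$, while $\Delta E=v_{\rm in}\cdot Cv_{\rm in}-v_{\rm out}\cdot Cv_{\rm out}$. So $o(r^{-2})$ cannot be replaced by $O(r^{-2})$ in Corollary~\ref{NoGo}(i).

\paragraph{The order in the eccentricity}
Let $\zeta=\xi_z+i\tau_z$, so that $D\zeta=-i\zeta$. Put $T={\rm Re}\,\zeta^{m+1}$ for even $m$ and $T={\rm Im}\,\zeta^{m+1}$ for odd $m$. Then $T\in{\cal T}_m$, and $T$ has only the components $k=\pm(m+1)$. Take a smooth $\chi\ge0$ which is positive exactly on an interval with closure in $(0,1/R)$, and put
\[
P=u^2L^m\chi(u)\,T\,.
\]
This is the power of $F=m^{-1}\partial_vP$, an axially symmetric force of degree $n=m-1$ and bounded range. By (\ref{wd}), $w_0=\ldots=w_{n+1}=0$.

Now take a hyperbola whose perigee lies just inside the outer edge of the support, with $T\ne0$ there. Along it $P$ does not change sign and is not identically zero, so $\Delta E\ne0$. Thus {\it the order $e^{n+2}$ is needed for every $n$}. For $n=0$ the example is a north--south force proportional to $\sin\delta\cos\delta$, where $\delta$ is the latitude. It causes no drift of any circular orbit.

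\paragraph{The velocity dependence}
Some restriction is necessary. Any force multiplied by a function of $E$ which vanishes for $E\le0$ leaves all bound orbits untouched.

\section{Error analysis}

Measured drifts are small, but they are not known to vanish. For forces of bounded range the conclusion is stable under such errors.

\begin{theorem}\label{Stable}
Let $P$ be admissible of degree at most $m$ and vanish for $r\ge r_1$. Fix a flyby with perigee distance $R<r_{\rm p}<r_1$, and put $\Omega=[1/r_1,1/r_{\rm p}]\times SO(3)$. Then
\[
|\Delta E|\le c\sum_{d=0}^{m+1}\|w_d\|_{C^\nu(\Omega)}\,,
\]
where $\nu$ depends only on $m$, and $c$ only on $m$, $r_1$ and the flyby.
\end{theorem}

\begin{proof}
Call a function on $\Omega$ which depends linearly on $P$ {\it controlled} if each of its $C^j$ norms is bounded by a constant times $\sum_d\|w_d\|_{C^{j'}}$, with $j'$ depending only on $j$ and $m$. Sobolev norms may be used equally well. All angular operators below commute with $\partial_u$ and $J^2$. By (\ref{wd}), $\Pi_kS_d$ is controlled for $k\in K_d$ and $d\le m+1$.

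We first show that Lemma~\ref{Angular}(a) holds with ``controlled'' in place of ``zero''. The recursion (\ref{Rec}) controls $\Pi_kS$ for each fixed $k$. Let $S^\sigma$ be the part of $S$ with $J_1=\sigma\ge0$. Then $\psi=D_-^\sigma S^\sigma$ is a function of $\xi$ alone. It arises from $S$ through a polynomial of degree at most $2s$ in the $J_i$, so $\Pi_0\psi$ and $\Pi_1\psi$ are controlled. For a spherical harmonic $\psi_\ell$ of degree $\ell\ge1$,
\[
\|\Pi_0\psi_\ell\|^2+\|\Pi_1\psi_\ell\|^2=\Bigl({\sf P}_\ell(0)^2+\frac{{\sf P}_\ell'(0)^2}{\ell(\ell+1)}\Bigr)\|\psi_\ell\|^2\ge\frac{c_0}{\ell}\,\|\psi_\ell\|^2\,,
\]
where ${\sf P}_\ell$ is the Legendre polynomial and $c_0>0$. Constants are fixed by $\Pi_0$. So $\psi$ is controlled. The same holds for $S^\sigma$, since $\|D_-^\sigma S^\sigma\|\ge2^{-\sigma}\|S^\sigma\|$. Negative $\sigma$ follow by applying ${\sf R}_3$.

In each of the four families we now use downward induction on $s$. Suppose that the parts of the $f_l$ with $|J_1|>s$ are controlled, and remove them from $S_d$. Take $N=\lfloor(m-s)/2\rfloor$, and $d_0\in\{s,s+1\}$ with $(-1)^{d_0}=\rho$. By the previous step, the left hand sides of (\ref{Euler}) are controlled. Cramer's rule then controls $Q_N(\vartheta)h_i$ for every $i$, where $Q_0=1$.

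All $f_l$ vanish for $u\le1/r_1$. Integrating these ordinary differential equations from $u=1/r_1$ controls the $h_i$, and then the $\phi_i$. Hence all $f_l$ are controlled. Finally, $\Delta E=\sum_lL^{l-1}\int f_l\,d\theta$.
\end{proof}

\section{The empirical formula}

Equation (\ref{Anderson}) is the case $q=K\cos\delta$ of
\begin{equation}
\frac{\Delta v_\infty}{v_\infty}=q(\hat v_{\rm in})-q(\hat v_{\rm out})\,, \label{Law}
\end{equation}
where $q$ is a continuous even function on the unit sphere. The next result assumes neither smoothness nor anything about bound orbits. It extends the no--go result of \cite{Hasse}, from which we take the use of time reversal and scaling.

\begin{theorem}\label{Laws}
There is a force (\ref{Force}) of some degree, with Borel coefficients of size $O(r^{-1-\alpha})$, for which (\ref{Law}) holds on all flybys if and only if $q$ is a quadratic form. In particular, no such force gives (\ref{Anderson}).
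\end{theorem}

\begin{proof}
The force (\ref{Quad}) realizes every quadratic form. For the converse, fix an oriented orbital plane with polar angle $\varphi$. Let the perigee be at $\varphi=\omega$, and put $\beta=\pi-\theta_\infty$, so that $\cos\beta=1/e$. The asymptotic velocities have the angles $\omega+\beta$ and $\omega+\pi-\beta$, and $v_\infty^2=u_0\tan^2\beta$. So (\ref{Law}) reads
\begin{equation}
\Delta E=u_0\tan^2\beta\,\bigl[q(\omega+\beta)-q(\omega-\beta)\bigr]\,. \label{LawPlane}
\end{equation}

This law changes sign when the orbit is reversed, so the terms of $P$ of even degree contribute nothing. Let $u_0\to0$ at fixed $e$. Lengths, velocities and times scale as $u_0^{-1}$, $u_0^{1/2}$ and $u_0^{-3/2}$. The terms of degree at least 3 therefore contribute $O(u_0^{1+\alpha})$, uniformly in $\omega$. There remains $\int\Upsilon\cdot dx$.

Fix an even $k\ge2$. Let $q_k$, $\Upsilon_{r,k}$ and $\Upsilon_{\varphi,k}$ be the Fourier coefficients in $\varphi$ of $q$ and of the polar components of $\Upsilon$. Put
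\[
f(u)=r\Upsilon_{\varphi,k}(r)+ik\int_r^\infty\Upsilon_{r,k}\,dr'=O(u^\alpha)\,.
\]
We take the $k$th Fourier coefficient of (\ref{LawPlane}) in $\omega$ and integrate the radial term by parts. With $\gamma(\beta)=\tan^2\beta\,\sin k\beta$ this gives
\[
({\cal K}_\beta f)(u_0):=\int_{-\theta_\infty}^{\theta_\infty}f\bigl(u_0(1+e\cos\theta)\bigr)\cos k\theta\,d\theta=2iq_k\,\gamma(\beta)\,u_0+o(u_0)\,.
\]
The operators ${\cal K}_\beta$ are averages of dilations. They commute with each other and preserve $o(u_0)$. They multiply the function $u_0$ by
\[
\eta(\beta)=\int_{-\theta_\infty}^{\theta_\infty}(1+e\cos\theta)\cos k\theta\,d\theta=\int_{-\beta}^\beta\Bigl(\frac{\cos\theta}{\cos\beta}-1\Bigr)\cos k\theta\,d\theta\,.
\]
Comparing ${\cal K}_\beta{\cal K}_{\beta'}f$ with ${\cal K}_{\beta'}{\cal K}_\beta f$, we find that $q_k\ne0$ requires $\eta/\gamma$ to be constant where $\gamma\neq0$. However,
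\[
\lim_{\beta\to0}\frac\eta\gamma=\frac2{3k}\,,\qquad\lim_{\beta\to\pi/2}\frac\eta\gamma=\frac2{k(k^2-1)}\,,
\]
and these agree only for $k=2$.

So $q$ contains only the harmonics $0$ and $\pm2$ on every great circle. Then $r^2q(\xi)$ is a quadratic form on every plane through the origin. It satisfies the parallelogram law and is thus a quadratic form. The function $\cos\delta$ is not of this kind.
\end{proof}

The condition $\alpha>0$ cannot be dropped. The force $F=-2E\,\nabla q(\xi)$, which is the construction of \cite{Hasse}, falls off like $1/r$ and yields (\ref{Law}) for every smooth even $q$.

\section{The inverse--square terms}

The two terms singled out in \cite{LPD} are, in ordinary units,
\[
F=\frac{GM}{cr^2}\,(A_{21}v_r\xi+A_{22}v)\,,
\]
where $c$ is now the speed of light. They fall under cases (ii) and (iii) of Corollary~\ref{NoGo}, and the relation between drift and flyby can be written out. From (\ref{Kepler}) and $v^2=(GM/L)^2(1+e^2+2e\cos\theta)$ we obtain, with $B=A_{21}+2A_{22}$,
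\begin{align}
\langle\dot a\rangle&=\frac{GM}{ca}\,\frac{2A_{22}+Be^2}{(1-e^2)^{3/2}}\,,\\
\Delta E&=\frac{(GM)^3}{cL^3}\Bigl[(2A_{22}+Be^2)\,\theta_\infty+(A_{21}+4A_{22})\sqrt{e^2-1}\Bigr]\,.
\end{align}

For an estimate we treat two orbits as Keplerian, and we assume that the anomalous drift does not exceed the whole observed one, rounded upward.
\begin{description}
\item[LAGEOS] Here $a=12274$ km, $e=0.0039$ and $\dot a=-0.203\pm0.035$ m/yr \cite{Iorio}. Allowing $0.3$ m/yr gives $|2A_{22}+1.5\cdot10^{-5}B|\le8.8\cdot10^{-8}$.
\item[Moon] Here $a=384400$ km, $e=0.055$ and $\dot a=3.8$ cm/yr. Allowing 4 cm/yr gives $|2A_{22}+3.0\cdot10^{-3}B|\le3.7\cdot10^{-7}$.
\end{description}
Together these imply $|A_{21}|<1.6\cdot10^{-4}$ and $|A_{22}|<5\cdot10^{-8}$. NEAR had $e=1.814$, $v_\infty=6.851$ km/s and a semi--latus rectum of $19450$ km \cite{Adler2}. Therefore
\[
|\Delta v_\infty|\approx|390\,A_{21}+1110\,A_{22}|\;{\rm mm/s}<0.07\;{\rm mm/s}\,,
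\]
which is about 200 times smaller than the reported value.

\section{Summary and outlook}

Table~\ref{Summary} shows the outcome. An admissible force which causes no drift of bound orbits can change the energy in a flyby only through the terms (\ref{Z}), which require an anisotropic force extending to arbitrarily large distances. No tuning of coefficients of short range can achieve this, at any finite order in the velocity.

\begin{table}[h]
\caption{Polynomial forces without drift of the semi--major axes.\label{Summary}}
\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Fall--off}&{\bf Power}&{\bf Flyby effect}\\\hline
$o(r^{-2})$&$X\Psi$&none\\\hline
$O(r^{-1-\alpha})$&$X\Psi+Z/r^2$&given by (\ref{Gain}), never by (\ref{Anderson})\\\hline
$O(r^{-1})$&not classified here&(\ref{Anderson}) is possible \cite{Hasse}\\\hline
\end{tabular}
\end{center}
\end{table}

These statements hold to first order in a stationary force, for orbits around a point mass. They use the drift on all nearly circular orbits, so finitely many satellites suffice only within a model with finitely many parameters. We have not evaluated the constant in Theorem~\ref{Stable}. Three tasks follow from this work:
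\begin{enumerate}
\item Measurement of drifts as a function of eccentricity and perigee direction, since by Sec.~\ref{Sharp} circular orbits do not suffice.
\item A search for the periodic perturbations caused by the terms (\ref{Z}).
\item Extension to an oblate Earth, whose precession turns the orientation--dependent part of $W$ into a long--period signal.
\end{enumerate}

\end{document}
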